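\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm{e}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\La{\Lambda}
\newcommand\Th{\Theta}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\vrho{\varrho}
\newcommand{\bom}{{\boldsymbol{\omega}}}
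\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\pa}[1]{\left( #1 \right)}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}

\begin{document}

\title[A short proof of eigensystem localization]{A short proof of eigensystem
localization in energy intervals for the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Elgart and Klein that
localization of the finite volume eigenfunctions of the Anderson model in an
energy interval, known with good probability at one large scale, persists at all
much larger scales with almost the same rate of decay. Their multiscale
construction is replaced by a scalar recursion for a fractional moment of the
Green's function. The order of the moment is taken very small, which preserves
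the rate of decay. The maximum principle takes us from eigenfunctions to Green's
functions, and subharmonicity takes us back. The conclusion is slightly stronger
than the original one: the energy interval and the rate of decay are reduced only
once, and the probability exponent is not reduced at all.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We give a short proof of the main theorem of Elgart and Klein
\cite[Theorem~1.6]{EK2} on localization for the Anderson model in an energy
interval. The theorem concerns $(m,I)$-localizing boxes. Roughly speaking, these
are boxes whose eigenvalues are well separated, and in which an eigenfunction with
eigenvalue $\nu\in I$ decays at the rate $m\,h_I(\nu)$, where $h_I$ is the
parabola that equals one at the center of $I$ and vanishes at its endpoints. It
says that if boxes of one large side are localizing with good probability, then so
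are all much larger boxes, with explicit small losses in $m$ and $I$. In
\cite{EK2} it is used to derive spectral and dynamical localization, in particular
at the bottom of the spectrum.

Localization is usually proved through Green's functions, by the multiscale
analysis \cite{FS,Sp,DK,GK} or by the fractional moment method \cite{AM,ASFH}. The
proof in \cite{EK2} is instead an induction on eigensystems, a method introduced
in \cite{EK1} and bootstrapped in \cite{KT}. It matches the eigenvalues of small
boxes with those of large ones, surrounds clusters of bad boxes by buffers,
establishes level spacing for all possible buffered sets, and treats intermediate
scales separately. It also imports estimates from \cite{EK1} and \cite{AG}. The
later paper \cite{EK3} proves a variant without level spacing, and retains the
buffers and the induction on eigensystems. Another route is suggested by
\cite[Section~6]{EK2}, where localizing boxes are related to the Green's function
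multiscale analysis. That route needs the energy interval multiscale analysis in
full, and the statements given there do not yield the explicit constants of the
theorem.

The following is an informal version of our result, Theorem~\ref{thmmain}. The
exponents $\zeta,\vrho,\gamma$ are those of \cite{EK2}, and $I_\ell$ is a slightly
smaller interval concentric with $I$.

\begin{theorem*}
Let $\ell$ be large, and let $m$ be in the range allowed in \cite{EK2}. Suppose
that each box of side $\ell$ is $(m,I)$-localizing with probability at least
$1-\e^{-\ell^\zeta}$. Then a box of side $L\ge\ell^\gamma$ has the following
property with probability at least $1-\e^{-L^\zeta}$: its eigenvalues are well
separated, and each eigenfunction with eigenvalue $\nu\in I_\ell$ decays at the
rate $(1-6\ell^{-\vrho})\,m\,h_I(\nu)$.
\end{theorem*}

The proof has three steps. First, in a localizing box of side $\ell$ the Green's
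function at a nonresonant complex energy $z$ decays at the rate
$b=m\,h_I(\Rea z)$. We see this by multiplying it by a Gaussian, removing the
poles, and applying the maximum principle (Lemma~\ref{lemtoG}). The Gaussian
adapted to $h_I$ is an idea of Elgart and Klein, and the statement is a version of
\cite[Lemma~6.4]{EK2}.

Second, we extend this decay to all distances, at a fixed energy
(Proposition~\ref{propG}). A box of side $\ell$ is bad with probability about
$\e^{-\ell^\zeta}$, and a bad box costs a factor $\e^{Cb\ell}$. Bad boxes are
therefore negligible in a moment whose order $s$ is a small multiple of
$\ell^{\zeta}/(b\ell)$. Such a moment decays at a rate close to $sb$, which
Markov's inequality converts back to a rate close to $b$. To double the distance,
we expand the resolvent around both endpoints and average over the potential
between the two regions. This use of a second order resolvent expansion is due to
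Aizenman, Schenker, Friedrich and Hundertmark \cite[Section~2]{ASFH}; for
expansions from both endpoints see also \cite{Sp,Ch}. No bad regions have to be
located, and the only induction is a recursion for one sequence of numbers.

Third, we pass from fixed energies to eigenfunctions. As in \cite{MS,ETV,Ch},
Fubini's theorem shows that the set of bad energies is small. We use complex
energies, so this set fills only a tiny fraction of a disc around each eigenvalue.
Subharmonicity in the energy, a familiar tool in this subject (e.g., \cite{CS}),
then bounds the residue at the center with almost no loss in the rate
(Lemma~\ref{lemfromG}).

No result from the theory of localization is assumed. We need only crude forms of
the Combes--Thomas, Wegner and Minami estimates, and we include their proofs. We
stress that our argument uses Green's functions, which Elgart and Klein avoided on
purpose with many-body systems in mind. It simplifies the proof of their theorem,
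and makes no contribution to that program.

Section~\ref{secmain} contains the definitions and the results, and
Section~\ref{secprep} the preliminary lemmas. The fixed energy estimate is proved
in Section~\ref{secFM}, and the theorems in Section~\ref{secproof}.

\section{Main results}\label{secmain}

We keep the setting of \cite{EK2}. Fix exponents with
\begin{gather}\label{exp1}
0<\xi<\zeta<\beta<\tfrac1\gamma<1<\gamma<\sqrt{\tfrac\zeta\xi},\qquad
\max\set{\gamma\beta,\tfrac{(\gamma-1)\beta+1}{\gamma}}<\tau<1,\\
\label{exp2}
\kappa>0,\qquad \kappa'\ge0,\qquad \kappa+\kappa'<\tau-\gamma\beta,
\end{gather}
and let
\begin{equation}\label{exp3}
\vrho=\min\set{\kappa,\ \tfrac{1-\tau}2,\ \gamma\tau-(\gamma-1)\tfrac{\zeta+\beta}2-1}.
\end{equation}
We will use these relations in the form
\begin{equation}\label{exp}
\zeta<\beta<\tau-\kappa-\kappa',\quad 0<\vrho\le\kappa,\quad \tau+\vrho<1,\quad
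\gamma\tau-1-\vrho>(\gamma-1)\zeta>0.
\end{equation}

For $x\in\R^d$ we write $\norm{x}=\max_j\abs{x_j}$. The box of side $L$ and center
$x\in\R^d$ is $\La_L(x)=\set{y\in\Z^d;\ \norm{y-x}\le\frac L2}$; it has at most
$(L+1)^d$ points. We set $L_\tau=\lfloor L^\tau\rfloor$.

\begin{definition}
The Anderson model is the operator $H=H_\bom$ on $\ell^2(\Z^d)$ given by
\[
(H\vphi)(x)=-\sum_{y:\ \abs{y-x}=1}\vphi(y)+\omega_x\vphi(x),
\]
where the $\omega_x$ are independent real random variables with a common law
$\mu$. The measure $\mu$ has bounded support, and for some $\alpha\in(\frac12,1]$
and $K<\infty$ it satisfies
\begin{equation}\label{holder}
\mu\pa{[a,a+t]}\le Kt^\alpha\qtx{for all} a\in\R \text{ and } t\in[0,1].
\end{equation}
\end{definition}

We take $K\ge1$, so \eqref{holder} holds for all $t\ge0$. For a finite set
$\Th\subset\Z^d$, $H_\Th$ is the matrix obtained by restricting $H$ to
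$\Th\times\Th$. An eigensystem for $H_\Th$ is a family of eigenpairs
$(\vphi_\nu,\nu)$ whose eigenfunctions form an orthonormal basis.

Given $I=(E-A,E+A)$, with $E\in\R$ and $A>0$, and $\ell>1$, we let $I_\ell$ and
$I^\ell$ be the open intervals with center $E$ and radii $A(1-\ell^{-\kappa})$ and
$A(1-\ell^{-\kappa})^{-1}$, respectively. We set
\begin{equation}
h_I(t)=\max\set{0,\ 1-\tfrac{(t-E)^2}{A^2}}\qtx{for} t\in\R.
\end{equation}
This function has Lipschitz constant $2/A$, and $h_I\ge\ell^{-\kappa}$ on
$I_\ell$.

\begin{definition}\label{defloc}
Let $m>0$, and let $J\subset I$ be concentric bounded open intervals. A box
$\La_L$ is $(m,J,I)$-localizing if:
\begin{enumerate}[(i)]
\item It is level spacing: the eigenvalues of $H_{\La_L}$ are simple and at least
$\e^{-L^\beta}$ apart.
\item For each eigenvalue $\nu\in J$, with normalized eigenfunction $\vphi_\nu$,
there is $x_\nu\in\La_L$ such that
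\begin{equation}\label{decay}
\abs{\vphi_\nu(y)}\le\e^{-m h_I(\nu)\norm{y-x_\nu}}\qtx{for all} y\in\La_L
\text{ with }\norm{y-x_\nu}\ge L_\tau .
\end{equation}
\end{enumerate}
If $J=I$ the box is called $(m,I)$-localizing.
\end{definition}

This is \cite[Definition~1.3]{EK2}, where eigenvalues outside $J$ are assigned the
rate zero, a vacuous condition. As in \cite{EK2}, the model and the exponents are
fixed, and scales may depend on them.

\begin{theorem}[{Elgart and Klein \cite[Theorem~1.6]{EK2}}]\label{thmEK}
For each $m_->0$ there are a finite scale $\cL$ and a constant $C>0$ such that the
following holds. Let $L_0\ge\cL$, $I_0=(E-A_0,E+A_0)$, and
$m_-L_0^{-\kappa'}\le m_0\le\frac12\log\pa{1+\frac{A_0}{4d}}$, and assume
\begin{equation}
\inf_{x\in\R^d}\P\set{\La_{L_0}(x)\text{ is }(m_0,I_0)\text{-localizing}}
\ge1-\e^{-L_0^\zeta}.
\end{equation}
Set $I_\infty=(E-A_\infty,E+A_\infty)$, where
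\begin{equation}
A_\infty=A_0\prod_{k=0}^\infty\pa{1-L_0^{-\kappa\gamma^k}},\qtx{and}
m_\infty=m_0\prod_{k=0}^\infty\pa{1-CL_0^{-\vrho\gamma^k}}.
\end{equation}
Then for all $L\ge L_0^\gamma$ we have
\begin{equation}\label{EKconc}
\inf_{x\in\R^d}\P\set{\La_L(x)\text{ is }
\big(m_\infty,I_\infty,I_\infty^{L^{1/\gamma}}\big)\text{-localizing}}
\ge1-\e^{-L^\xi}.
\end{equation}
Moreover, $m_\infty<\frac12\log\pa{1+\frac{A_\infty}{4d}}$, and both
$A_\infty/A_0$ and $m_\infty/m_0$ tend to $1$ as $L_0\to\infty$.
\end{theorem}

We obtain Theorem~\ref{thmEK}, with $C=6$, from the following statement.

\begin{theorem}\label{thmmain}
For each $m_->0$ there is a finite scale $\cL$ such that the following holds. Let
$\ell\ge\cL$, $I=(E-A,E+A)$, and
\begin{equation}\label{mrange}
m_-\ell^{-\kappa'}\le m\le\tfrac12\log\pa{1+\tfrac A{4d}},
\end{equation}
and assume
\begin{equation}\label{hyp}
\inf_{x\in\R^d}\P\set{\La_\ell(x)\text{ is }(m,I)\text{-localizing}}
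\ge1-\e^{-\ell^\zeta}.
\end{equation}
Then for all $L\ge\ell^\gamma$ we have
\begin{equation}\label{conc}
\inf_{x\in\R^d}\P\set{\La_L(x)\text{ is }
\big((1-6\ell^{-\vrho})m,I_\ell,I\big)\text{-localizing}}\ge1-\e^{-L^\zeta}.
\end{equation}
\end{theorem}

\section{Preamble to the fractional moment analysis}\label{secprep}

\subsection{Green's functions, boundaries, and blocks}

For finite $\Th\subset\Z^d$ and $z\in\C\setminus\R$, let
$G_\Th(z)=(H_\Th-z)^{-1}$, with matrix elements $G_\Th(z;x,y)=G_\Th(z;y,x)$. We
omit $z$ when it is fixed. Given $\Phi\subset\Th$, let $\partial^\Th\Phi$ be the
set of nearest neighbor pairs $(v,v')\in\Phi\times(\Th\setminus\Phi)$. For
$u\in\Phi$ and $y\in\Th$ the resolvent identity gives
\begin{equation}\label{GRI}
G_\Th(u,y)=G_\Phi(u,y)+\sum_{(v,v')\in\partial^\Th\Phi}G_\Phi(u,v)\,G_\Th(v',y),
\end{equation}
where the first term is zero if $y\notin\Phi$.

Given a scale $\ell$, a \emph{block} is a set
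$R=\Z^d\cap(J_1\times\dots\times J_d)$, where the $J_i$ are compact intervals of
length at least $\ell$. Boxes of side $L\ge\ell$ are blocks. If $R$ is a block and
$x\in R$, we have two simple facts.
\begin{enumerate}
\item[(B1)] For $r\ge\ell$, the set $R(x,r)=\set{u\in R;\ \norm{u-x}\le r}$ is a
block. Indeed, $J_i\cap[x_i-r,x_i+r]$ either equals $J_i$ or has length at least
$r$.
\item[(B2)] There is a box $\La_\ell(a)\subset R$ that contains every $u\in R$
with $\norm{u-x}\le\frac\ell2$. Indeed, take for $a_i$ the point closest to $x_i$
with $[a_i-\frac\ell2,a_i+\frac\ell2]\subset J_i$.
\end{enumerate}

\subsection{Lemmas for energy intervals}

The next two lemmas are deterministic. The first one passes from eigenfunctions to
Green's functions.

\begin{lemma}\label{lemtoG}
Let $I=(E-A,E+A)$ and $0<m\le\frac12\log\pa{1+\frac A{4d}}$, and let
$\La=\La_\ell$ be an $(m,I)$-localizing box. If $\Rea z\in I$ and
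$0<\abs{\Ima z}\le A$, then for all $u,v\in\La$ we have
\begin{equation}\label{toG}
\abs{G_\La(z;u,v)}\le\pa{\abs\La\norm{G_\La(z)}+\tfrac{\abs\La+2}A}
\e^{-mh_I(\Rea z)\pa{\norm{u-v}-2\ell^\tau}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\norm{u-v}-2\ell^\tau$. We may assume $\rho>0$, since otherwise
\eqref{toG} is trivial.

We start with the Combes--Thomas argument \cite{CT}. Pick $j$ and a sign so that
$\norm{u-v}=\pm(u_j-v_j)$, and let $U$ be multiplication by $\e^{\pm2mx_j}$.
Conjugation by $U$ multiplies the hopping terms in direction $j$ by $\e^{2m}$ or
$\e^{-2m}$, and changes nothing else. Thus
$\norm{UH_\La U^{-1}-H_\La}\le2(\e^{2m}-1)\le\frac A2$. If $\abs{\Ima w}=A$, it
follows that $\norm{UG_\La(w)U^{-1}}\le\frac2A$, so
\begin{equation}\label{CT}
\abs{G_\La(w;u,v)}\le\tfrac2A\,\e^{-2m\norm{u-v}}.
\end{equation}

Let $\set{(\vphi_\nu,\nu)}$ be an eigensystem for $H_\La$, and set
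\[
q(w)=\exp\pa{m\rho\pa{1-\tfrac{(w-E)^2}{A^2}}},\qquad
c_\nu=q(\nu)\,\vphi_\nu(u)\overline{\vphi_\nu(v)}.
\]
We have $\abs{c_\nu}\le1$ for all $\nu$. If $\nu\notin I$, this holds because
$q(\nu)\le1$. If $\nu\in I$, then \eqref{decay} and $\norm{\vphi_\nu}=1$ give
$\abs{\vphi_\nu(y)}\le\e^{-mh_I(\nu)(\norm{y-x_\nu}-\ell^\tau)}$ for every
$y\in\La$, so
$\abs{\vphi_\nu(u)\vphi_\nu(v)}\le\e^{-mh_I(\nu)\rho}=1/q(\nu)$.

The function
\[
f(w)=q(w)\,G_\La(w;u,v)-\sum_\nu\frac{c_\nu}{\nu-w}
\]
has only removable singularities, and it tends to zero at infinity in the strip
$\abs{\Ima w}\le A$. On the boundary of the strip we have
$\abs{q(w)}\le\e^{2m\rho}$, so \eqref{CT} gives $\abs{f(w)}\le(2+\abs\La)/A$. By
the maximum principle the same bound holds at $z$. Since
$\abs{\nu-z}^{-1}\le\norm{G_\La(z)}$ and
$\abs{q(z)}\ge\e^{m\rho h_I(\Rea z)}$, we get \eqref{toG}.
\end{proof}

The second lemma goes in the opposite direction.

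\begin{lemma}\label{lemfromG}
Let $0<\delta\le1$, and let $\nu$ be a simple eigenvalue of $H_\Th$ at distance
more than $2\delta$ from all the others, with normalized eigenfunction $\vphi$.
Let $x,y\in\Th$, $t\ge0$, and $0<\eps<1$. Suppose that
$\abs{G_\Th(z;x,y)}\le\e^{-t}$ for all $z$ in the disc $\abs{z-\nu}\le\delta$
outside a set of area at most $\eps\pi\delta^2$. Then
\begin{equation}
\abs{\vphi(x)\vphi(y)}\le\e^{-(1-\eps)t}.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(z)=(\nu-z)G_\Th(z;x,y)$ extends analytically to a neighborhood of
the disc, with $f(\nu)=\vphi(x)\overline{\vphi(y)}$. In the disc we have
$\dist(z,\sigma(H_\Th))=\abs{z-\nu}$, so $\log\abs f\le0$. Outside the exceptional
set we have $\log\abs f\le-t$. Since $\log\abs f$ is subharmonic, its value at
$\nu$ is at most its average over the disc, which is at most $-(1-\eps)t$.
\end{proof}

\subsection{Probability estimates for resonances and level spacing}

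The following lemmas are crude forms of well known estimates, which suffice
because polynomial factors in the volume do no harm. The first is a conditional
Wegner estimate (cf.\ \cite{W,AM,ASFH}); the imaginary potential in its proof is
borrowed from spectral averaging \cite{CH}. We write $\P_S$ and $\E_S$ for
probability and expectation with respect to $\set{\omega_u}_{u\in S}$, the other
variables being fixed, and $\chi_S$ for the projection onto $\ell^2(S)$.

\begin{lemma}\label{lemW}
Let $\emptyset\ne S\subset\Th$, $z\in\C\setminus\R$, and $g=\chi_SG_\Th(z)\chi_S$.
Then
\begin{equation}\label{wegner}
\P_S\set{\norm g\ge t}\le8K\abs S^2t^{-\alpha}\ \text{ for all } t>0,\qtx{and}
\E_S\norm g^{\alpha/2}\le9K\abs S^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\Ima z>0$. Let $F=(H_\Th-z-\frac it\chi_S)^{-1}$ and
$\tilde g=\chi_SF\chi_S$, and suppose $\norm g\ge t$. The resolvent identity gives
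$g=\tilde g-\frac it\tilde gg$, so
$\norm{\tilde g}\ge\norm g/(1+\norm g/t)\ge\frac t2$. Since
$\Ima F=F^*(\Ima z+\frac1t\chi_S)F\ge\frac1tF^*\chi_SF$, we get
\[
\sum_{u\in S}\Ima F(u,u)\ge\tfrac1t\operatorname{tr}\tilde g^*\tilde g
\ge\tfrac1t\norm{\tilde g}^2\ge\tfrac t4 .
\]
By the Schur complement formula, $F(u,u)=(\omega_u-\sigma_u)^{-1}$, where
$\sigma_u\in\C$ does not depend on $\omega_u$. We have shown that
\begin{equation}\label{site}
\norm g\ge t\quad\Longrightarrow\quad
\abs{\omega_u-\sigma_u}\le4\abs S/t\ \text{ for some } u\in S.
\end{equation}
By \eqref{holder}, each of these $\abs S$ events has probability at most
$8K\abs St^{-\alpha}$ with respect to $\omega_u$. This proves the first estimate,
and the second follows by integration.
\end{proof}

The level spacing estimate is due to Klein and Molchanov \cite{KM}, who derived it
from Minami's estimate \cite{M}. We follow the interlacing idea of Combes, Germinet
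and Klein \cite{CGK}. Let
\[
\Sigma_*=[\inf\supp\mu-2d-1,\ \sup\supp\mu+2d+1].
\]
Almost surely, this interval contains every real number within distance one of an
eigenvalue of any $H_\Th$.

\begin{lemma}\label{lemM}
Let $0<\delta\le1$. The probability that $H_\Th$ has two eigenvalues, counted with
multiplicity, at distance at most $2\delta$ is bounded by
$C_{d,\mu}\abs\Th^4\delta^{2\alpha-1}$.
\end{lemma}

\begin{proof}
Two such eigenvalues lie in $[\lambda-2\delta,\lambda+2\delta]$ for some
$\lambda\in\delta\Z\cap\Sigma_*$. By interlacing, this interval also contains an
eigenvalue of $H_{\Th\setminus\set u}$ for every $u\in\Th$. Hence, with
$z=\lambda+i\delta$ and $t=1/(3\delta)$, the norms of $G_\Th(z)$ and of all the
$G_{\Th\setminus\set u}(z)$ are at least $t$. By \eqref{site} with $S=\Th$, there
is $u\in\Th$ such that
\[
\abs{\omega_u-\sigma_u}\le4\abs\Th/t\qtx{and}\norm{G_{\Th\setminus\set u}(z)}\ge t.
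\]
The second condition does not involve $\omega_u$. We integrate over $\omega_u$
first, then use \eqref{wegner}, and sum over $u$. For each $\lambda$ this gives
the bound $(8K\abs\Th^2t^{-\alpha})^2$, and there are at most
$\abs{\Sigma_*}/\delta+1$ values of $\lambda$.
\end{proof}

\section{Fractional moment analysis}\label{secFM}

In this section we assume \eqref{mrange} and \eqref{hyp}, and take $\ell$ large.
Here and in Section~\ref{secproof}, how large depends only on $d$, $\mu$, $m_-$,
and the exponents. We set
\begin{equation}
\eps=\ell^{-\vrho}\qtx{and}
\cD=\set{z\in\C;\ h_I(\Rea z)\ge\tfrac12\ell^{-\kappa},\ 0<\abs{\Ima z}\le A}.
\end{equation}

\begin{proposition}\label{propG}
Let $z\in\cD$, let $R$ be a block, and let $x,y\in R$ with $r=\norm{x-y}>3\ell$.
Then
\begin{equation}\label{Gprob}
\P\set{\abs{G_R(z;x,y)}>\e^{-(1-3\eps)mh_I(\Rea z)\,r}}
\le2\exp\pa{-\tfrac1{32}\ell^{\zeta-1-\vrho}\,r}.
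\end{equation}
\end{proposition}

We fix $z\in\cD$, and let
\begin{equation}
b=m\,h_I(\Rea z)\qtx{and} s=\frac{\ell^{\zeta-1}}{16\,b}.
\end{equation}
Note that $b\ge\frac12m_-\ell^{-\kappa-\kappa'}$. It follows from \eqref{exp} and
\eqref{mrange} that for large $\ell$ we have
\begin{equation}\label{large}
b\ell^\tau\ge2\ell^\beta,\qquad \eps\ell\ge10\ell^\tau,\qquad
s\le\tfrac\alpha4,\qquad A\ge8m\ge8m_-\ell^{-\kappa'}.
\end{equation}
Given a block $R$, points $x,y\in R$, and an integer $r\ge\ell$, we measure the
Green's function against its expected decay by
\begin{equation}\label{defZX}
\begin{aligned}
Z(R,x,y)&=\e^{(1-2\eps)b\norm{x-y}+b\ell^\tau}\abs{G_R(x,y)},\\
X(R,x,r)&=\max\set{Z\big(R(x,r),x,y\big);\ y\in R,\ \norm{y-x}=r},
\end{aligned}
\end{equation}
with $\max\emptyset=0$. Note that $X(R,x,r)$ depends only on the potential in
$R(x,r)$.

We write $\ang t=\max\set{1,t}$, and control the amount by which $\E\ang X^s$
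exceeds one. The reason is that for the moment itself a union bound over $N$ sites
costs a factor $N^{1/s}$ in the Green's function, which at the first few scales
can be more than the theorem allows. Applied to the excess, the same union bound
is harmless. Let
\begin{equation}\label{defD}
r_k=3\cdot2^k\ell,\qquad D_0=\e^{-\ell^\zeta/5},\qquad
D_{k+1}=r_k^{5d}\max\set{D_k,D_k^2},
\end{equation}
and for $k=0,1,\dots$ consider the statement
\begin{equation}\tag{$\mathrm P_k$}
\E\ang{X(R,x,r)}^s\le1+D_k\quad
\text{for all blocks $R$, $x\in R$, and $r\in\Z\cap[\ell,r_k]$.}
\end{equation}
Proposition~\ref{propG} will follow from two lemmas, the initial step and the
doubling step.

\begin{lemma}\label{leminit}
The statement $(\mathrm P_0)$ holds.
\end{lemma}

\begin{proof}
Let $\ell\le r\le3\ell$, $X=X(R,x,r)$, and $Q=R(x,r)$. By (B1), $Q$ is a block,
and $\abs Q\le(7\ell)^d$. For each $u\in Q$, let $\La^u\subset Q$ be the box of
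side $\ell$ given by (B2) for the point $u$. Let $\cG$ be the event that for all
$u\in Q$ the box $\La^u$ is $(m,I)$-localizing and
$\norm{G_{\La^u}}\le\e^{\ell^\beta}$. By \eqref{hyp} and \eqref{wegner},
\begin{equation}\label{probgood}
\P\set{\cG^c}\le\abs Q\pa{\e^{-\ell^\zeta}+8K(\ell+1)^{2d}\e^{-\alpha\ell^\beta}}
\le2\abs Q\e^{-\ell^\zeta}.
\end{equation}

We claim that $X\le1$ on $\cG$. On this event, by \eqref{large}, the prefactor in
\eqref{toG} is at most $\e^{2\ell^\beta}\le\e^{b\ell^\tau}$, so
\begin{equation}\label{goodbox}
\abs{G_{\La^u}(u,v)}\le\e^{-b(\norm{u-v}-3\ell^\tau)}\qtx{for all}
u\in Q,\ v\in\La^u.
\end{equation}
If $(v,v')\in\partial^Q\La^u$, then $\norm{u-v'}>\frac\ell2$, and hence
\begin{equation}\label{contract}
\e^{(1-\eps)b\norm{u-v'}}\abs{G_{\La^u}(u,v)}
\le\e^{b(3\ell^\tau+1-\eps\ell/2)}\le\e^{-b\ell^\tau}.
\end{equation}
Let $\Gamma=\max_{u\in Q}\e^{(1-\eps)b\norm{u-x}}\abs{G_Q(u,x)}$, which is finite.
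At a maximizing $u$ we expand $G_Q(u,x)$ by \eqref{GRI} with $\Phi=\La^u$. Using
\eqref{goodbox}, \eqref{contract}, and
$\norm{u-x}\le\norm{u-v'}+\norm{v'-x}$, we get
\[
\Gamma\le\e^{3b\ell^\tau}+2d(\ell+1)^{d-1}\e^{-b\ell^\tau}\,\Gamma
\le\e^{3b\ell^\tau}+\tfrac12\Gamma .
\]
Thus $\Gamma\le2\e^{3b\ell^\tau}\le\e^{4b\ell^\tau}$, and
$X\le\e^{b(5\ell^\tau-\eps r)}\le1$, as claimed.

We always have $X\le\e^{4b\ell}\norm{G_Q}$, and the choice of $s$ gives
$\e^{4sb\ell}=\e^{\ell^\zeta/4}$. Since $2s\le\frac\alpha2$, the Cauchy--Schwarz
inequality, \eqref{probgood}, and \eqref{wegner} yield
\[
\E\ang X^s-1\le\e^{\ell^\zeta/4}\,\P\set{\cG^c}^{\frac12}
\pa{1+\E\norm{G_Q}^{\alpha/2}}^{\frac12}
\le\pa{20K\abs Q^3}^{\frac12}\e^{-\ell^\zeta/4}\le D_0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemdouble}
Suppose $(\mathrm P_k)$ holds. Then for every block $R$ and all $x,y\in R$ with
$3\ell<\norm{x-y}\le r_{k+1}$ we have
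\begin{equation}\label{double}
\E\ang{Z(R,x,y)}^s\le1+(5r_k)^{-d}D_{k+1}.
\end{equation}
Moreover, $(\mathrm P_{k+1})$ holds.
\end{lemma}

\begin{proof}
Write $\norm{x-y}=\rho_1+\rho_2+2$ with integers satisfying
$\abs{\rho_1-\rho_2}\le1$, so $\rho_1,\rho_2\in[\ell,r_k]$. The sets
$R_1=R(x,\rho_1)$ and $R_2=R(y,\rho_2)$ are disjoint. If
$(u,u')\in\partial^RR_1$, then $\norm{u-x}=\rho_1$ and $\norm{u'-x}=\rho_1+1$, so
$u'\notin R_2$. The same applies to $(v,v')\in\partial^RR_2$, with the roles
exchanged. Let $S$ be the set of all these points $u'$ and $v'$; it is disjoint
from $R_1\cup R_2$. Applying \eqref{GRI} first around $x$ and then around $y$, we
obtain
\begin{equation}\label{twosided}
G_R(x,y)=\sum_{(u,u')\in\partial^RR_1}\ \sum_{(v,v')\in\partial^RR_2}
G_{R_1}(x,u)\,G_R(u',v')\,G_{R_2}(y,v).
\end{equation}
Each boundary has at most $2d(2r_k+1)^{d-1}\le\frac12r_k^d$ elements, so
$\abs S\le r_k^d$. Let $X_1=X(R,x,\rho_1)$ and $X_2=X(R,y,\rho_2)$. Since
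$\e^{2b-b\ell^\tau}\le\e^{-\ell^\beta}$ by \eqref{large}, it follows from
\eqref{defZX} and \eqref{twosided} that
\[
Z(R,x,y)\le X_1X_2W,\qtx{where} W=r_k^{2d}\,\e^{-\ell^\beta}\norm{\chi_SG_R\chi_S}.
\]
By \eqref{wegner},
\[
\E_S\ang W^s\le1+\E_SW^{\alpha/2}\le1+9Kr_k^{3d}\,\e^{-\alpha\ell^\beta/2}
\le1+r_k^{3d}D_0 .
\]
The random variables $X_1$ and $X_2$ are independent, and do not depend on the
potential in $S$. Integrating over the latter first, and using $(\mathrm P_k)$ and
$D_0\le\min\set{1,D_k}$, we get
\[
\E\ang{Z(R,x,y)}^s\le\pa{1+r_k^{3d}D_0}(1+D_k)^2
\le1+7r_k^{3d}\max\set{D_k,D_k^2}.
\]
This gives \eqref{double}, since $7\cdot5^d\le r_k^d$.

We turn to $(\mathrm P_{k+1})$. For $r\le3\ell$ it follows from $(\mathrm P_k)$,
as $D_k\le D_{k+1}$. For $3\ell<r\le r_{k+1}$ we use
\[
\ang{X(R,x,r)}^s-1\le\sum_{y\in R,\ \norm{y-x}=r}
\pa{\ang{Z\big(R(x,r),x,y\big)}^s-1}.
\]
The sum has at most $(5r_k)^d$ terms, and \eqref{double}, for the block $R(x,r)$,
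applies to each.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propG}]
By Lemmas~\ref{leminit} and \ref{lemdouble}, \eqref{double} holds for all $k$. We
claim that
\begin{equation}\label{Dbound}
D_k\le\exp\pa{2^k\ell^{-2}}\qtx{for all} k\ge0.
\end{equation}
Let $n=\lceil3\log_2\ell\rceil$. For $k\le n$ we have $r_k\le\ell^5$. Since
$\ell^{25dn}D_0\le1$ for large $\ell$, it follows inductively from \eqref{defD}
that $D_k\le\ell^{25dk}D_0\le1$ for $k\le n$. For all $k$ we have
$\log\ang{D_{k+1}}\le2\log\ang{D_k}+5d\log r_k$, so for $k>n$ we get
\[
2^{-k}\log\ang{D_k}\le5d\sum_{j\ge n}2^{-j-1}\log r_j
\le5d\,2^{-n}\pa{\log(3\ell)+n+1}\le\ell^{-2}.
\]
This proves \eqref{Dbound}.

Now choose $k$ with $r_k<r\le r_{k+1}$, so $2^{k+1}\le r/\ell$. By \eqref{double}
and \eqref{Dbound},
\[
\E\,Z(R,x,y)^s\le1+D_{k+1}\le2\exp\pa{\ell^{-3}r}.
\]
On the event in \eqref{Gprob} we have
$Z(R,x,y)^s>\e^{s\eps br}=\exp\pa{\frac1{16}\ell^{\zeta-1-\vrho}r}$. Since
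$\ell^{-3}\le\frac1{32}\ell^{\zeta-1-\vrho}$, Markov's inequality gives
\eqref{Gprob}.
\end{proof}

\section{Eigensystem localization}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $\La$ be a box of side $L\ge\ell^\gamma$, let $\eps$ and $\cD$ be as in
Section~\ref{secFM}, and set
\[
\delta=\exp\pa{-\tfrac2{2\alpha-1}L^\zeta},\qtx{so}
\e^{-L^\beta}\le\delta\le\e^{-2L^\zeta}.
\]
Let $\cS$ be the event that the eigenvalues of $H_\La$ are simple and more than
$2\delta$ apart. On $\cS$ the box $\La$ is level spacing, and Lemma~\ref{lemM}
gives
\begin{equation}\label{probS}
\P\set{\cS^c}\le C_{d,\mu}(L+1)^{4d}\e^{-2L^\zeta}\le\tfrac12\e^{-L^\zeta}.
\end{equation}

Let $\cD_*=\set{z\in\cD;\ \Rea z\in\Sigma_*,\ \abs{\Ima z}\le1}$, and let $\cB$ be
the random set of those $z\in\cD_*$ for which there are $x,y\in\La$ with
\[
\norm{x-y}\ge L_\tau\qtx{and}
\abs{G_\La(z;x,y)}>\e^{-(1-3\eps)mh_I(\Rea z)\norm{x-y}}.
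\]
By \eqref{exp}, we have $L_\tau\ge\frac12L^\tau>3\ell$ and
\[
\ell^{\zeta-1-\vrho}L^\tau\ge L^{\zeta'},\qtx{where}
\zeta'=\tau-\tfrac{1+\vrho-\zeta}\gamma>\zeta .
\]
Hence Proposition~\ref{propG} gives, for each $z\in\cD_*$,
\[
\P\set{z\in\cB}\le2(L+1)^{2d}\exp\pa{-\tfrac1{64}L^{\zeta'}}\le\delta^4 .
\]
By Fubini's theorem the area $\abs\cB$ has expectation at most
$2\abs{\Sigma_*}\delta^4$, so
\begin{equation}\label{probB}
\P\set{\abs\cB>\delta^3}\le2\abs{\Sigma_*}\delta\le\tfrac12\e^{-L^\zeta}.
\end{equation}

In view of \eqref{probS} and \eqref{probB}, it remains to verify
Definition~\ref{defloc}(ii) when $\cS$ occurs and $\abs\cB\le\delta^3$. Let
$\nu\in I_\ell$ be an eigenvalue of $H_\La$ with normalized eigenfunction
$\vphi_\nu$. Let $x_\nu$ be a point where $\abs{\vphi_\nu}$ is largest, so
$\abs{\vphi_\nu(x_\nu)}\ge(L+1)^{-d/2}$, and let $y\in\La$ with
$r=\norm{y-x_\nu}\ge L_\tau$.

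Since $\delta\le\e^{-\ell^\zeta}$ and $A\ge8m_-\ell^{-\kappa'}$, we have
$\delta\le\min\set{A,\eps}$ and $2\delta/A\le\eps\ell^{-\kappa}\le\eps h_I(\nu)$.
Therefore every nonreal $z$ with $\abs{z-\nu}\le\delta$ satisfies
$h_I(\Rea z)\ge(1-\eps)h_I(\nu)$ and belongs to $\cD_*$. If in addition
$z\notin\cB$, then
\[
\abs{G_\La(z;x_\nu,y)}\le\e^{-(1-4\eps)mh_I(\nu)r}.
\]
As $\abs\cB\le\delta^3\le\eps\pi\delta^2$, Lemma~\ref{lemfromG} yields
\[
\abs{\vphi_\nu(y)}\le(L+1)^{d/2}\abs{\vphi_\nu(x_\nu)\vphi_\nu(y)}
\le(L+1)^{d/2}\,\e^{-(1-5\eps)mh_I(\nu)r}.
\]
Finally, \eqref{exp} gives $\vrho+\kappa+\kappa'<1$ and $\gamma\tau>1$, so
\[
\eps\,m\,h_I(\nu)\,r\ge\tfrac12m_-\ell^{-\vrho-\kappa-\kappa'}L^\tau
\ge\tfrac12m_-L^{\tau-1/\gamma}\ge\tfrac d2\log(L+1).
\]
We conclude that $\abs{\vphi_\nu(y)}\le\e^{-(1-6\eps)mh_I(\nu)r}$, which proves
\eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEK}]
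Take $C=6$, with $\cL$ so large that $6\cL^{-\vrho}<1$, and apply
Theorem~\ref{thmmain} with $\ell=L_0$, $m=m_0$, and $I=I_0$. Keeping only the first
factor in each product, we see that $0<m_\infty\le(1-6\ell^{-\vrho})m$ and
$I_\infty\subset I_\ell$. For $L\ge\ell^\gamma$ the interval
$I_\infty^{L^{1/\gamma}}$ has radius at most
$A_\infty(1-\ell^{-\kappa})^{-1}\le A_0$, so its modulating function is at most
$h_I$. Thus the event in \eqref{conc} is contained in the event in \eqref{EKconc},
and \eqref{EKconc} follows since $\xi<\zeta$.

Let $\theta=A_\infty/A_0\in(0,1)$. Since $\vrho\le\kappa$, comparing the two
products factor by factor gives $m_\infty<\theta m_0$. By concavity,
\[
m_\infty<\tfrac\theta2\log\pa{1+\tfrac{A_0}{4d}}
\le\tfrac12\log\pa{1+\tfrac{A_\infty}{4d}}.
\]
Both products tend to $1$ as $L_0\to\infty$, because
$\sum_{k\ge0}L_0^{-\vrho\gamma^k}\to0$.
\end{proof}

\begin{thebibliography}{ASFH}

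\bibitem[AG]{AG} M.~Aizenman and G.~M. Graf, \emph{Localization bounds for an
electron gas}, J. Phys. A \textbf{31} (1998), 6783--6806.

\bibitem[AM]{AM} M.~Aizenman and S.~Molchanov, \emph{Localization at large
disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys.
\textbf{157} (1993), 245--278.

\bibitem[ASFH]{ASFH} M.~Aizenman, J.~H. Schenker, R.~M. Friedrich, and
D.~Hundertmark, \emph{Finite-volume fractional-moment criteria for Anderson
localization}, Comm. Math. Phys. \textbf{224} (2001), 219--253.

\bibitem[Ch]{Ch} V.~Chulaevsky, \emph{From fixed-energy MSA to dynamical
localization: a continuing quest for elementary proofs}, arXiv:1205.5763.

\bibitem[CGK]{CGK} J.-M. Combes, F.~Germinet, and A.~Klein, \emph{Generalized
eigenvalue-counting estimates for the Anderson model}, J. Stat. Phys. \textbf{135}
(2009), 201--216.

\bibitem[CH]{CH} J.-M. Combes and P.~D. Hislop, \emph{Localization for some
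continuous, random Hamiltonians in $d$-dimensions}, J. Funct. Anal. \textbf{124}
(1994), 149--180.

\bibitem[CT]{CT} J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys.
\textbf{34} (1973), 251--270.

\bibitem[CS]{CS} W.~Craig and B.~Simon, \emph{Subharmonicity of the Lyaponov
index}, Duke Math. J. \textbf{50} (1983), 551--560.

\bibitem[DK]{DK} H.~von Dreifus and A.~Klein, \emph{A new proof of localization in
the Anderson tight binding model}, Comm. Math. Phys. \textbf{124} (1989),
285--299.

\bibitem[EK1]{EK1} A.~Elgart and A.~Klein, \emph{An eigensystem approach to
Anderson localization}, J. Funct. Anal. \textbf{271} (2016), 3465--3512.

\bibitem[EK2]{EK2} A.~Elgart and A.~Klein, \emph{Eigensystem multiscale analysis
for Anderson localization in energy intervals}, J. Spectr. Theory \textbf{9}
(2019), 711--765. Numbering refers to arXiv:1611.02650.

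\bibitem[EK3]{EK3} A.~Elgart and A.~Klein, \emph{Eigensystem multiscale analysis
for the Anderson model via the Wegner estimate}, Ann. Henri Poincar\'e \textbf{21}
(2020); arXiv:1910.14430.

\bibitem[ETV]{ETV} A.~Elgart, M.~Tautenhahn, and I.~Veseli\'c, \emph{Anderson
localization for a class of models with a sign-indefinite single-site potential
via fractional moment method}, Ann. Henri Poincar\'e \textbf{12} (2011);
arXiv:1011.5648.

\bibitem[FS]{FS} J.~Fr\"ohlich and T.~Spencer, \emph{Absence of diffusion in the
Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys.
\textbf{88} (1983), 151--184.

\bibitem[GK]{GK} F.~Germinet and A.~Klein, \emph{Bootstrap multiscale analysis and
localization in random media}, Comm. Math. Phys. \textbf{222} (2001), 415--448.

\bibitem[KM]{KM} A.~Klein and S.~Molchanov, \emph{Simplicity of eigenvalues in the
Anderson model}, J. Stat. Phys. \textbf{122} (2006), 95--99.

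\bibitem[KT]{KT} A.~Klein and C.~S.~S. Tsang, \emph{Eigensystem bootstrap
multiscale analysis for the Anderson model}, J. Spectr. Theory \textbf{8} (2018),
1149--1197.

\bibitem[MS]{MS} F.~Martinelli and E.~Scoppola, \emph{Remark on the absence of
absolutely continuous spectrum for $d$-dimensional Schr\"odinger operators with
random potential for large disorder or low energy}, Comm. Math. Phys. \textbf{97}
(1985), 465--471.

\bibitem[M]{M} N.~Minami, \emph{Local fluctuation of the spectrum of a
multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177}
(1996), 709--725.

\bibitem[Sp]{Sp} T.~Spencer, \emph{Localization for random and quasiperiodic
potentials}, J. Stat. Phys. \textbf{51} (1988), 1009--1019.

\bibitem[W]{W} F.~Wegner, \emph{Bounds on the density of states in disordered
systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
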